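# Braid variety cluster structures without braid relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that the coordinate ring of a type $A$ braid variety is a locally acyclic cluster algebra of really full rank. The argument uses neither braid relations nor previously known cluster structures, and its group computations all take place in $\mathrm{SL}_2$.

## 1. Introduction

A permutation $u\in S_n$ and a double braid word $\beta$ determine a configuration space of flags $\mathring R_{u,\beta}$, called a *braid variety*. One writes $u\le\beta$ when it is nonempty. This paper gives a short proof of the following theorem.

**Theorem 1.1** ([GLSBS22, CGGLSS25]). *For all $u\le\beta$, the ring $\mathbb C[\mathring R_{u,\beta}]$ is a cluster algebra. It is locally acyclic and really full rank.*

We prove the precise form, Theorem 4.3, which provides a seed for every double braid word.

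Braid varieties include open Richardson varieties, for which a cluster structure was conjectured by Leclerc [Lec16] and an upper cluster structure was found by Ingermanson [Ing19]. Galashin, Lam, Sherman-Bennett and Speyer [GLSBS22] proved Theorem 1.1 using 3D plabic graphs. Their inductive step comes from [GLSB26], which treats all Lie types. Casals, Gorsky, Gorsky, Le, Shen and Simental [CGGLSS25] gave an independent proof using weaves and the cluster structure on double Bott–Samelson cells [SW21]. Bao and Ye [BY25], who also start from a known cluster structure, obtained upper cluster structures in Kac–Moody type.

The closest earlier proof is that of [GLSBS22, GLSB26]. From it we take the seed, the moves on words, and the plan of reducing to a word that starts with a repeated letter and then covering the variety by two open sets. The recoloring move is the reflection of Shen and Weng [SW21], and the covering argument is Muller's [Mul14]. Three changes remove most of the work.

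1. *Braid relations are not needed.* The earlier proof creates a repeated letter by braid relations, and so must follow the seed through them. We create one by doubling the last letter and changing $u$, which has no effect on the seed (Lemma 6.1).
2. *Cluster variables are not followed through moves.* We follow only the group they generate and a $2$-form. Induction then does the work of the case analyses of cycles and orders of vanishing (Lemma 2.3).
3. *The cluster variables come from Gauss's lemma.* They are the numerators of monic linear polynomials (Proposition 4.1), so no study of Deodhar hypersurfaces is required.

Beyond the Bruhat decomposition and basic algebraic geometry, we use only the general facts (F1)–(F4) below.

### Overview

Section 2 contains two lemmas on cluster algebras. Sections 3 and 4 define the varieties and their seeds. Section 5 treats three moves, and Section 6 completes the proof. Section 7, which the proof does not use, shows that our seed is exactly the 3D plabic graph seed of [GLSBS22].

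## 2. Cluster algebras

### 2.1. Background

A *seed* $\Sigma=(\mathbf x,B)$ consists of algebraically independent elements $(x_c)_{c\in J}$ of a field over $\mathbb C$, each declared *mutable* or *frozen*, and an integer matrix $B=(b_{cd})$ with $c\in J$ and $d$ mutable. The mutable part of $B$ is skew-symmetric. We view it as a quiver $Q$ with $b_{cd}$ arrows $c\to d$ when $b_{cd}>0$. Put
$$\hat y_d=\prod_c x_c^{b_{cd}}=M_+/M_-,$$
where $M_\pm$ are coprime monomials. Mutation at $d$ replaces $x_d$ by $x_d'=(M_++M_-)/x_d$ and changes $B$ by quiver mutation. The $\mathbb C$-algebra $\mathcal A(\Sigma)$ is generated by all cluster variables and the inverses of the frozen ones. The seed is *really full rank* if the rows of $B$ span the full integer lattice. Equivalently, the $\hat y_d$ form part of a basis of the group generated by $\mathbf x$.

For a set $S$ of mutable indices, let $\Sigma[S]$ be obtained by freezing $S$, and let $x_S=\prod_{c\in S}x_c$. If $\mathcal A(\Sigma[S])=\mathcal A(\Sigma)[x_S^{-1}]$, this ring is called a *cluster localization*. A cluster algebra is *locally acyclic* if its spectrum is covered by cluster localizations, taken at any of its seeds, whose quivers $Q$ have no arrows.

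* **(F1)** Every element of $\mathcal A(\Sigma)$ is a Laurent polynomial in every cluster [FZ02].
* **(F2)** Mutation at $d$ sends $\hat y_d$ to $\hat y_d^{-1}$, and $\hat y_e$ to $\hat y_e\,\hat y_d^{\max(b_{de},0)}(1+\hat y_d)^{-b_{de}}$ for $e\neq d$ [FZ07, Proposition 3.9].
* **(F3)** Mutation multiplies $B$ on both sides by matrices invertible over $\mathbb Z$, so it preserves really full rank [BFZ05, proof of Lemma 3.2].
* **(F4)** If $\mathcal A(\Sigma[S])$ is locally acyclic, then it is a cluster localization of $\mathcal A(\Sigma)$ [Mul14, Sections 3.2 and 4.1].

Following [GLSBS22], the *sink-recurrent* quivers form the smallest class that contains the quivers without arrows, is closed under mutation, and obeys this rule:

$(*)$ if $s$ is a sink of $Q$ with set of neighbors $K$, and both $Q-s$ and $Q-s-K$ are in the class, then so is $Q$.

**Lemma 2.1.** *If $Q$ is sink-recurrent, then $\mathcal A=\mathcal A(\Sigma)$ is locally acyclic. In the situation of $(*)$, we have $\mathcal A=\mathcal A(\Sigma[s])\cap\mathcal A(\Sigma[K])$.*

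*Proof.* Induct along the definition, allowing extra isolated vertices. Only $(*)$ needs an argument. By induction, $\mathcal A(\Sigma[s])$ and $\mathcal A(\Sigma[K])$ are locally acyclic. By (F4) they equal $\mathcal A[x_s^{-1}]$ and $\mathcal A[x_K^{-1}]$. In the exchange relation at $s$, the monomial $M_-$ is a unit and $x_K$ divides $M_+$. So $x_s$ and $x_K$ generate the unit ideal, and both claims follow. ∎

### 2.2. Charts

Write $\{f,g\}=\operatorname{dlog}f\wedge\operatorname{dlog}g$. This symbol is alternating, turns products into sums, and satisfies $\{f,1+f\}=0$.

**Definition 2.2.** A *chart* $(R,\Lambda,\omega)$ consists of a domain $R$ over $\mathbb C$, a subgroup $\Lambda\subset\operatorname{Frac}(R)^\times$, and a $\mathbb Q$-linear combination $\omega$ of forms $\{f,g\}$ with $f,g\in\Lambda$.

An *adapted basis* is an algebraically independent basis $\mathbf x$ of $\Lambda$, divided into mutable and frozen elements, such that a Laurent monomial in $\mathbf x$ lies in $R$ exactly when its mutable exponents are nonnegative. It determines a skew-symmetric rational matrix by
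$$\omega=\sum_{c<d}b_{cd}\{x_c,x_d\}.\tag{2.1}$$
Let $B$ consist of the mutable columns. The basis is *good* if $B$ is integral and $\Sigma=(\mathbf x,B)$ is a sink-recurrent, really full rank seed with $\mathcal A(\Sigma)=R$. A chart is *good* if it has a good basis.

The next lemma combines two known principles: rescaling by frozen variables [Fra16], and mutation invariance of the $2$-form [GSV05].

**Lemma 2.3.** *Let $\mathbf x$ be any adapted basis of a good chart $(R,\Lambda,\omega)$.*

1. *The basis $\mathbf x$ is good.*
2. *Let $d$ be mutable, and let $\Lambda'$ be generated by $(1+\hat y_d)/x_d$ and the $x_c$ with $c\neq d$. Then $(R,\Lambda',\omega)$ is good.*

*Proof.* (1) The frozen variables generate the group $P$ of units of the monoid $\Lambda\cap R$. The mutable ones give the unique basis of the free commutative monoid $(\Lambda\cap R)/P$. So, up to relabeling, the exponent $\operatorname{ord}_d:\Lambda\to\mathbb Z$ of a mutable $x_d$ is the same for all adapted bases.

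The element $\hat y_d$ is the image of $\omega$ under $\{f,g\}\mapsto f^{\operatorname{ord}_dg}g^{-\operatorname{ord}_df}$, and $b_{cd}=\operatorname{ord}_c\hat y_d$ for mutable $c$. Thus $\mathbf x$ and a good basis have the same $\hat y_d\in\Lambda$, the same $Q$, and the same mutable variables modulo $P$. These three properties persist under mutation, by (F2) and the formula $x_d'=M_-(1+\hat y_d)/x_d$. Hence the two cluster algebras coincide, and $\mathbf x$ is good.

(2) The mutated cluster is a basis of $\Lambda'$. It is adapted, because a monomial with a negative exponent at a mutable index $e$ violates (F1) after a further mutation at $e$; here $\hat y_e\neq1$ by (F3). The terms of (2.1) involving $x_d$ add up to
$$\{\hat y_d,x_d\}=-\{\hat y_d,x_d'\}+\{M_+,M_-\}.$$
The first summand reverses the arrows at $d$. The second adds an arrow $c\to e$ for each path $c\to d\to e$. So (2.1) in the new basis gives the mutated matrix, and the new basis is good. ∎

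## 3. Double braid varieties

### 3.1. Notation

Let $G=\mathrm{SL}_n$ and $I=[n-1]$. Let $U_+,U_-,H,N$ be the subgroups of upper unitriangular, lower unitriangular, diagonal and monomial matrices. By the Bruhat decomposition, each $g\in G$ lies in $U_-[g]U_+$ for a unique $[g]\in N$. The underlying permutation of $[g]$ is the *type* of $g$. On the matrices of a fixed type, the three factors can be chosen to depend regularly on $g$.

For $i\in I$, let $\phi_i:\mathrm{SL}_2\to G$ be the embedding in rows and columns $i,i+1$. Set
$$E_i(t)=\phi_i\begin{pmatrix}1&t\\0&1\end{pmatrix},\quad F_i(t)=\phi_i\begin{pmatrix}1&0\\t&1\end{pmatrix},\quad \alpha_i^\vee(t)=\phi_i\begin{pmatrix}t&0\\0&1/t\end{pmatrix},\quad z_i(t)=\phi_i\begin{pmatrix}t&-1\\1&0\end{pmatrix},$$
and $\dot s_i=z_i(0)$. Then
$$z_i(t)=E_i(t)\dot s_i=\dot s_iF_i(-t),\qquad z_i(t)=F_i(1/t)\,\alpha_i^\vee(t)\,E_i(-1/t)\quad(t\neq0).\tag{3.1}$$
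For $h\in H$, put $\alpha_i(h)=h_{ii}/h_{i+1,i+1}$ and $s_i(h)=\dot s_ih\dot s_i^{-1}=h\,\alpha_i^\vee(\alpha_i(h))^{-1}$. For a reduced word $v=s_{j_1}\cdots s_{j_l}$, put $\ddot v=\dot s_{j_1}^{-1}\cdots\dot s_{j_l}^{-1}$. This depends only on $v$.

**Lemma 3.1.** *Let $\nu\in N$ have type $v$, let $i,j\in I$, and let $p,q\in\mathbb C$.*

1. *For $a\in U_+$ and $a'\in U_-$, we have $az_i(t)U_+=z_i(t+a_{i,i+1})U_+$ and $U_-z_i(t)a'=U_-z_i(t-a'_{i+1,i})$.*
2. *The matrix $[\nu z_i(p)]$ is $\nu\alpha_i^\vee(p)$ if $vs_i>v$ and $p\neq0$, and is $\nu\dot s_i$ otherwise. Likewise, $[z_j(q)\nu]$ is $\alpha_j^\vee(q)\nu$ if $s_jv>v$ and $q\ne0$, and is $\dot s_j\nu$ otherwise.*
3. *If $s_jv\neq vs_i$, then $[z_j(q)\nu z_i(p)]=\big[z_j(q)[\nu z_i(p)]\big]=\big[[z_j(q)\nu]z_i(p)\big]$.*
4. *If $s_jv=vs_i>v$, then $\phi_j(g)\ddot v=\ddot v\phi_i(g)$ for all $g$. If moreover $\nu=\ddot vh$ and $\rho:=pq-1/\alpha_i(h)$ is nonzero, then $[z_j(q)\nu z_i(p)]=\nu\alpha_i^\vee(\rho)$.*

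*Proof.* In (1)–(3) we prove one of two symmetric statements.

(1) Write $a=E_i(a_{i,i+1})a_0$. Then $a_0$ lies in the subgroup of $U_+$ with zero $(i,i+1)$ entry, which $\phi_i(\mathrm{SL}_2)$ normalizes.

(2) Conjugation by $\nu$ carries $E_i(\mathbb C)$ into $U_-$ if $vs_i<v$, and carries $F_i(\mathbb C)$ into $U_-$ if $vs_i>v$. Now apply (3.1).

(3) The proof of (2) gives $\nu z_i(p)\in a'[\nu z_i(p)]U_+$ with $a'\in U_-$ in the root subgroup of $\pm v\alpha_i$. Since $v\alpha_i\neq\pm\alpha_j$, we have $a'_{j+1,j}=0$. Apply (1).

(4) We have $v(i)=j$ and $v(i+1)=j+1$. So conjugation by $\ddot v$ takes $\phi_i(g)$ to $\phi_j(g)$, up to a common sign on the off-diagonal entries. The sign is $+$ because $\ddot v\dot s_i^{-1}=\dot s_j^{-1}\ddot v$. Hence
$$z_j(q)\nu z_i(p)=\nu\,h^{-1}z_i(q)h\,z_i(p)=\nu\phi_i(g)\quad\text{with }g_{11}=\rho.$$
Thus $\phi_i(g)\in F_i(\mathbb C)\alpha_i^\vee(\rho)U_+$, and we conclude as in (2). ∎

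### 3.2. The variety

A *double braid word* $\beta=i_1\cdots i_m$ has *red* letters $i$ and *blue* letters $-i$, where $i\in I$. For $X_c\in G/U_+$ and $Y_c\in U_-\backslash G$, write $\nu_c=[Y_cX_c]$.

Let $\mathcal Y=\mathcal Y_{u,\beta}$ be the variety of sequences $(X_c,Y_c)_{c=0}^m$ such that $\nu_m=\ddot u$ and the following holds for each $c\ge1$. If $(X_c,Y_c)=(gU_+,U_-g')$, then for some $t\in\mathbb C$,
$$(X_{c-1},Y_{c-1})=\begin{cases}(gz_i(t)U_+,\;Y_c)&\text{if }i_c=i,\\ (X_c,\;U_-z_i(t)g')&\text{if }i_c=-i.\end{cases}\tag{3.2}$$
By Lemma 3.1(1), changing the representatives $g,g'$ only translates $t$. The group $G$ acts by $(X,Y)\mapsto(gX,Yg^{-1})$ and preserves each $\nu_c$. The pairs with $[YX]=\ddot u$ form a single orbit, over which $\mathcal Y$ is an iterated bundle of affine lines. So $\mathcal Y$ is smooth and irreducible.

Let $D_{c,l}$ be the leading principal $l\times l$ minor of $Y_cX_c$, with $D_{c,0}=D_{c,n}=1$. It is an invariant regular function. Let $\mathring{\mathcal Y}\subset\mathcal Y$ be the open set where $\nu_0\in H$, that is, where all $D_{0,l}$ are nonzero.

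A pair with $[YX]=h\in H$ equals $(gU_+,U_-hg^{-1})$ for a unique $g\in G$, which depends regularly on the pair. We call $g$ its *frame*. The frame of $(X_0,Y_0)$ splits $\mathring{\mathcal Y}$ as $G\times\mathring R_{u,\beta}$, where $\mathring R_{u,\beta}=\mathring{\mathcal Y}/G$ is the *double braid variety*. Thus
$$R:=\mathbb C[\mathring R_{u,\beta}]=\mathbb C[\mathring{\mathcal Y}]^G.$$

The fiber of $\mathcal Y$ over $(X_m,Y_m)=(U_+,U_-\ddot u)$ is $\mathbb C^m$. On it, $Y_cX_c$ is represented by the matrix $g_c$ defined by
$$g_m=\ddot u,\qquad g_{c-1}=g_c\,z_i(t_c)\ \text{ if }i_c=i,\qquad g_{c-1}=z_i(t_c)\,g_c\ \text{ if }i_c=-i.$$
The action map $G\times\mathbb C^m\to\mathcal Y$ is smooth and surjective. We may therefore view invariant rational functions as elements of $\mathbb C(t_1,\dots,t_m)$ and test their regularity on $\mathbb C^m$.

## 4. Seeds

Set $u_m=u$. Let $u_{c-1}=\min(u_c,u_cs_i)$ if $i_c=i$, and $u_{c-1}=\min(u_c,s_iu_c)$ if $i_c=-i$. Call $c$ *solid* if $u_{c-1}=u_c$ and *hollow* otherwise, and let $J$ be the set of solid indices.

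Let $T_c\subset\mathbb C^m$ be the locus where $\nu_e$ has type $u_e$ for all $e\ge c$. On $T_c$, factor $g_c=a'\nu_ca$. By Lemma 3.1(1), $\nu_{c-1}$ is $[\nu_cz_i(t_c+r_c)]$ or $[z_i(t_c+r_c)\nu_c]$, where $i=|i_c|$ and $r_c$ is a regular function on $T_c$ depending only on $t_{c+1},\dots,t_m$. For $c\in J$, put $\tau_c=t_c+r_c$.

By Lemma 3.1(2), $T_{c-1}=T_c$ if $c$ is hollow, and $T_{c-1}=T_c\cap\{\tau_c\neq0\}$ if $c$ is solid. On $T_{c-1}$ we have
$$\nu_{c-1}=\begin{cases}\nu_c\,\alpha_i^\vee(\tau_c)\ \text{ (red)},\quad \alpha_i^\vee(\tau_c)\,\nu_c\ \text{ (blue)}&\text{if $c$ is solid},\\ \nu_c\,\dot s_i\ \text{ (red)},\quad \dot s_i\,\nu_c\ \text{ (blue)}&\text{if $c$ is hollow}.\end{cases}\tag{4.1}$$
In particular, $u_c$ is the generic type of $\nu_c$. So $u\le\beta$ means $u_0=\mathrm{id}$, which we assume from now on. By (4.1), the $\tau_c$ are invariant rational functions. Let $\Lambda$ be the group they generate.

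**Proposition 4.1.** *There are irreducible polynomials $x_c\in\mathbb C[t_c,\dots,t_m]$, for $c\in J$, such that $x_c$ has degree one in $t_c$ and*
$$\tau_c=x_c/M_c,\qquad\text{where $M_c$ is a monomial in the $x_e$ with $e>c$.}$$
*Moreover, $T_c$ is the locus where $x_e\neq0$ for all solid $e>c$.*

*Proof.* Use descending induction on $c$. By the description of $T_c$, the denominator of $r_c$ in lowest terms can be taken to be a monomial $M_c$ in the $x_e$ with $e>c$. Then $x_c:=M_ct_c+M_cr_c$ is linear in $t_c$ with coprime coefficients, hence irreducible. The description of $T_{c-1}$ follows. ∎

By triangularity, $\mathbf x=(x_c)_{c\in J}$ is an algebraically independent basis of $\Lambda$ consisting of pairwise coprime polynomials.

On $T_0$, write $\nu_c=\ddot u_ch_c^+=h_c^-\ddot u_c$. By (4.1), the diagonal entries of $h_c^\pm$ are Laurent monomials in the $\tau_e$ with $e>c$. So whenever $u_c=\mathrm{id}$, the polynomial $D_{c,l}$ lies in $\Lambda$ and is a monomial in $\mathbf x$. Call $c$ *frozen* if $x_c$ divides some $D_{0,l}$, and *mutable* otherwise. By unique factorization, a Laurent monomial in $\mathbf x$ lies in $R$ exactly when its mutable exponents are nonnegative.

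For $c\in J$, let $\kappa_c=\alpha_i(h_c^+)$ if $i_c=i$, and $\kappa_c=\alpha_i(h_c^-)$ if $i_c=-i$. Define
$$\omega=\frac12\sum_{c\in J}\operatorname{sign}(i_c)\,\{\kappa_c,\tau_c\}.\tag{4.2}$$

**Definition 4.2.** The *chart of $(u,\beta)$* is $(R,\Lambda,\omega)$. Its adapted basis $\mathbf x$ and formula (2.1) define $\Sigma_{u,\beta}=(\mathbf x,B)$.

**Theorem 4.3.** *For all $u\le\beta$, the matrix $B$ is integral and $\mathbb C[\mathring R_{u,\beta}]=\mathcal A(\Sigma_{u,\beta})$. The seed is really full rank and sink-recurrent, so the cluster algebra is locally acyclic.*

By Lemmas 2.1 and 2.3(1), it suffices to show that the chart of $(u,\beta)$ is good.

**Example 4.4.** Take the running example $u=s_2\in S_3$, $\beta=(-2,1,2,1,-1)$ of [GLSBS22]. Then $J=\{1,2,4,5\}$ and
$$x_5=t_5,\quad x_4=t_4,\quad x_2=t_2t_4t_5-t_3t_5-1,\quad x_1=t_1t_4+t_3t_5+1.$$
The indices $1,2$ are frozen, and $\omega=\{x_1,x_4\}+\{x_4,x_2\}+\{x_5,x_2\}+\frac12\{x_2,x_1\}$. Mutation gives $x_4'=(x_1+x_2)/x_4=t_1+t_2t_5$ and $x_5'=(1+x_2)/x_5=t_2t_4-t_3$.

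## 5. Invariance under moves

For $i,j\in I$, consider the following moves.

* **Appending:** $(u,\beta)\leftrightarrow(us_i,\beta\,i)$, where $us_i>u$.
* **Recoloring:** $(u,i\,\gamma)\leftrightarrow(u,(-i)\,\gamma)$.
* **Swapping:** $(u,\gamma\,(-j)\,i\,\gamma')\leftrightarrow(u,\gamma\,i\,(-j)\,\gamma')$.

**Proposition 5.1.** *If two pairs differ by a move, then they have equally many solid indices, and the chart of one is good if and only if the chart of the other is.*

The next three subsections prove this. Primes refer to the right-hand pair. In each case we identify the varieties $\mathring{\mathcal Y}$ equivariantly, so that $R=R'$. We will use (3.2) read backwards: in a red step with $X_{c-1}=gU_+$ we have $X_c=gE_i(t)\dot s_i^{-1}U_+$, and in a blue step with $Y_{c-1}=U_-g$ we have $Y_c=U_-\dot s_i^{-1}F_i(t)g$, each for a unique $t$.

### 5.1. Appending

Forgetting the last pair of flags gives a map $\mathcal Y'\to\mathcal Y$, by Lemma 3.1(2). Suppose $(X_m,Y_m)=(U_+,U_-\ddot u)$. Then the candidates for $\nu_{m+1}$ are $[\ddot uE_i(t)\dot s_i^{-1}]$, and only $t=0$ gives the required value $\ddot u\dot s_i^{-1}$. So the map is a bijective morphism of smooth irreducible complex varieties, hence an isomorphism. It preserves $\nu_0,\dots,\nu_m$, and $m+1$ is hollow. The two charts are therefore equal.

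### 5.2. Recoloring

Using frames, the first steps for the two words are freely parametrized by $G\times H\times\mathbb C$:
$$\begin{aligned}X_0&=gU_+,&Y_0=Y_1&=U_-hg^{-1},&X_1&=gE_i(t)\dot s_i^{-1}U_+,\\ X_0'=X_1'&=g'U_+,&Y_0'&=U_-h'g'^{-1},&Y_1'&=U_-\dot s_i^{-1}h'F_i(-t)g'^{-1}.\end{aligned}$$
The invertible substitution $g'=gE_i(t)\dot s_i^{-1}$, $h'=s_i(h)$ gives $(X_1',Y_1')=(X_1,Y_1)$, by (3.1). We obtain $\mathring{\mathcal Y}\cong\mathring{\mathcal Y}'$ with $\nu_c'=\nu_c$ for $c\ge1$ and $\nu_0'=s_i(\nu_0)$.

If the index $1$ is hollow, no $\tau_c$ or $\kappa_c$ changes. If it is solid, then $\kappa_1'=\kappa_1$, and (4.1) gives $\tau_1'=1/(\kappa_1\tau_1)$. Hence $\Lambda'=\Lambda$ and $-\{\kappa_1',\tau_1'\}=\{\kappa_1,\tau_1\}$. Again the charts are equal.

### 5.3. Swapping

Let the two letters be in positions $d-1$ and $d$. Identify $\mathcal Y$ with $\mathcal Y'$ by replacing the middle pair $(X_{d-2},Y_d)$ with $(X_d,Y_{d-2})$. Only $\nu_{d-1}$ changes, so $\tau_c$ and $\kappa_c$ are unchanged for $c\neq d-1,d$.

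On $T_d$, write $\nu:=\nu_d=\ddot vh$ and $\kappa=\alpha_i(h)$. By Lemma 3.1(1),
$$\nu_{d-1}=[\nu z_i(p)],\qquad\nu_{d-1}'=[z_j(q)\nu],\qquad\nu_{d-2}=[z_j(q)\nu z_i(p)],$$
where $p$ and $q$ are translates of $t_d$ and $t_{d-1}$ by functions of the later variables.

**Case 1: $s_jv\neq vs_i$.** Here $s_j$ preserves the sign of the root $v\alpha_i$, and $s_i$ preserves the sign of $v^{-1}\alpha_j$. So each letter is solid in both words or in neither. By Lemma 3.1(3), a solid letter has the same $\tau$ in both words, namely $p$ or $q$. Thus $\Lambda=\Lambda'$.

A hollow blue step preserves $h^+$, and a hollow red step preserves $h^-$. So $\omega=\omega'$ if either letter is hollow. If both are solid, let $k=\langle v\alpha_i,\alpha_j^\vee\rangle=\langle\alpha_j,v\alpha_i^\vee\rangle$. The red step multiplies $\alpha_j(h^-)$ by $p^k$, and the blue step multiplies $\alpha_i(h^+)$ by $q^k$. Hence $2(\omega-\omega')=-\{p^k,q\}-\{q^k,p\}=0$. The charts are equal.

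**Case 2: $w:=s_jv=vs_i<v$.** In both words, $d$ is hollow and $d-1$ is solid. By (4.1) and Lemma 3.1(4) applied to $w$,
$$\nu_{d-2}=\ddot w\,s_i(h)\,\alpha_i^\vee(\tau_{d-1})=\ddot w\,h\,\alpha_i^\vee(\tau_{d-1}').$$
So $\tau_{d-1}'=\tau_{d-1}/\kappa$, while $\kappa_{d-1}=1/\kappa$ and $\kappa_{d-1}'=\kappa$. Since $-\{1/\kappa,\tau_{d-1}\}=\{\kappa,\tau_{d-1}/\kappa\}$, the charts are equal.

**Case 3: $s_jv=vs_i>v$.** Both letters are solid in both words. Put $\rho=pq-1/\kappa$ and $y=\kappa\rho$, so that
$$\kappa pq=1+y.\tag{5.1}$$
By Lemma 3.1(4), $(\kappa_d,\tau_d)=(\kappa,p)$ and $(\kappa_{d-1},\tau_{d-1})=(\kappa p^2,\rho/p)$. The same holds for $\beta'$ with $q$ in place of $p$. The two letters therefore contribute
$$\{y,p\}+\tfrac12\{y,\kappa\}\ \text{ to }\omega,\qquad-\{y,q\}-\tfrac12\{y,\kappa\}\ \text{ to }\omega'.$$
The difference is $\{y,\kappa pq\}=\{y,1+y\}=0$. So $\omega=\omega'$.

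Let $\Lambda_0$ be generated by $\rho$ and the $\tau_c$ with $c\neq d-1,d$. Then $\Lambda=\Lambda_0\,p^{\mathbb Z}$ and $\Lambda'=\Lambda_0\,q^{\mathbb Z}$. Also, $\Lambda_0$ contains the diagonal entries of $h_c^\pm$ for all $c\neq d-1$.

The locus $T_0'$ contains a point with $p=0$ and $q=1$, because there $\rho=-1/\kappa\neq0$ and $t_{d-2},\dots,t_1$ can be chosen generically. At this point $x_d=M_dp$ vanishes, while every element of $\Lambda_0\subset\Lambda'$ is regular and nonzero. By unique factorization, $x_d$ occurs in no element of $\Lambda_0$. It occurs in $p$ with exponent one, so $\Lambda_0$ is generated by the $x_c$ with $c\neq d$.

All $D_{0,l}$ lie in $\Lambda_0$, and $\omega-\{y,x_d\}$ involves only elements of $\Lambda_0$. Therefore
$$d\text{ is mutable and }\hat y_d=y=\kappa\rho.\tag{5.2}$$
By (5.1), $\Lambda'$ is generated by $\Lambda_0$ and $(1+\hat y_d)/x_d$. So if the first chart is good, the second is good by Lemma 2.3(2). The converse follows in the same way, exchanging $p$ with $q$ and $y$ with $1/y$. This proves Proposition 5.1. ∎

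## 6. Proof of Theorem 4.3

**Lemma 6.1.** *The moves take any pair $u\le\beta$ either to $(\mathrm{id},\varnothing)$ or to a pair whose word has the form $(-i)\,i\,\gamma$.*

*Proof.* Make the word red by repeatedly swapping the leftmost blue letter to the front and recoloring it. Then remove hollow letters from the end. If the word is still nonempty, the pair is $(v,\eta\,i)$ with $vs_i>v$. Append a letter to get $(vs_i,\eta\,i\,i)$. Now take the letters of $\eta$ in turn, recolor each one, and swap it past all the remaining red letters. The word then begins with $i\,i$, and we recolor its first letter. ∎

We show by induction on $|J|$ that the chart of $(u,\beta)$ is good. For $(\mathrm{id},\varnothing)$ we have $R=\mathbb C$. By Proposition 5.1 and Lemma 6.1, we may therefore assume $\beta=(-i)\,i\,\gamma$. Then $u_1=\mathrm{id}$ and $u_2\in\{\mathrm{id},s_i\}$. Write $\Sigma=\Sigma_{u,\beta}$.

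For $l\neq i$ we have $D_{0,l}=D_{1,l}=D_{2,l}$. Write $D_c=D_{c,i}$, let $D_1'$ be the corresponding minor of $Y_0X_2$, and put $\Pi=D_{0,i-1}D_{0,i+1}$, a unit of $R$. Then
$$D_1D_1'=D_0D_2+\Pi.\tag{6.1}$$
Indeed, this form of the Desnanot–Jacobi identity is a polynomial identity in $(g_2,t_1,t_2)\in G\times\mathbb C^2$. For $g_2$ of type $\mathrm{id}$, it is the relation $pq=\rho+1/\alpha_i(h)$ of Lemma 3.1(4) multiplied by $D_2^2$.

Let $k\in\{1,2\}$ satisfy $u_k=\mathrm{id}$. Deleting the first $k$ letters leaves a word $\beta_k$ with fewer solid indices. By induction, Theorem 4.3 holds for its ring $R_k$ and its seed $\Sigma_k$, whose variables are the $x_c$ with $c>k$. For $1\le c\le k$ we have
$$D_{c-1}/D_c=\tau_c=x_c/M_c,\qquad\kappa_c=D_c^2/\Pi.\tag{6.2}$$
In particular $x_1$ divides $D_0$, so the index $1$ is frozen. We make two observations.

**(a)** *An index $d>k$ is mutable for $\beta_k$ if and only if it is mutable for $\beta$ and $x_d\nmid D_k$. In that case $x_d$ does not occur in $\tau_c$ or $\kappa_c$ for $c\le k$, so $\hat y_d$ is the same for $\Sigma$ and $\Sigma_k$.*

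This holds because, by (6.2), the exponent of $x_d$ in $D_{c-1}$ lies between $0$ and its exponent in $D_c$.

**(b)** *We have $R[D_1^{-1}]=R_1[x_1^{\pm1}]$. If $u_2=\mathrm{id}$, then $R[D_2^{-1}]=R_2[p,q,\rho^{-1}]$, with $p,q,\rho$ as in Case 3 of Section 5.3.*

To see this, note that the locus $D_k\neq0$ in $\mathring{\mathcal Y}$ is where $\nu_k\in H$. There the frame of $(X_k,Y_k)$ gives invariant coordinates on the first $k$ steps. For $k=1$ the coordinate is $\tau_1$, and the condition $\nu_0\in H$ reads $\tau_1\neq0$. For $k=2$ the coordinates are $p,q$, and the condition reads $\rho\neq0$. So the locus is $\mathring{\mathcal Y}_{u,\beta_1}\times\mathbb C^\times$ for $k=1$, and $\{\rho\neq0\}\subset\mathring{\mathcal Y}_{u,\beta_2}\times\mathbb C^2$ for $k=2$. Now take invariants, noting that $M_1$ is a unit of $R_1$ by (a).

**Suppose $u_2=s_i$.** Then $D_2=0$, so $D_1$ is a unit by (6.1). By (a), $\Sigma$ is $\Sigma_1$ together with an isolated frozen variable $x_1$. By (b), $R=R_1[x_1^{\pm1}]$. So the chart is good.

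**Suppose $u_2=\mathrm{id}$.** By (5.2), the index $2$ is mutable and
$$\hat y_2=\kappa\rho=D_0D_2/\Pi.$$
Together with (a) for $k=1$ and the next paragraph, this gives every column of $B$. Since $D_0$ and $\Pi$ are units, $2$ is a sink of $Q$. Its set of neighbors $K$ consists of the mutable $d$ with $x_d\mid D_2$.

By (6.1), no mutable variable divides both $D_1$ and $D_2$. By (6.2), $D_1/x_2$ is a monomial dividing $D_2$. Hence $D_1$ is $x_2$ times a unit. Now (a) shows that $B$ is integral and that $\Sigma_1$ and $\Sigma_2$ have quivers $Q-2$ and $Q-2-K$. So $Q$ is sink-recurrent.

Row $1$ of $B$ has entry $1$ in column $2$ and zeros elsewhere. Deleting this row and column leaves the matrix of $\Sigma_1$. So $\Sigma$ is really full rank.

It remains to compute $\mathcal A(\Sigma)$. By (a) and (b),
$$\mathcal A(\Sigma[2])=R_1[x_1^{\pm1}]=R[D_1^{-1}].$$
In $\Sigma[K]$, neither $1$ nor $2$ is joined to a mutable vertex of $\Sigma_2$. By (a) and (5.1), $\rho$ and $p$ equal $x_1$ and $x_2$ up to units of $R_2$, and $q$ equals $x_2'$ up to a unit of $R_2[x_1^{\pm1}]$. Therefore
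$$\mathcal A(\Sigma[K])=R_2[x_1^{\pm1},x_2,x_2']=R_2[p,q,\rho^{-1}]=R[D_2^{-1}].$$
By (6.1), $D_1$ and $D_2$ generate the unit ideal of $R$. Lemma 2.1 now gives
$$\mathcal A(\Sigma)=R[D_1^{-1}]\cap R[D_2^{-1}]=R.$$
This proves Theorems 4.3 and 1.1. ∎

## 7. Relation to previous work

We check from the definitions that $\Sigma_{u,\beta}$ is the seed of [GLSBS22]. The dictionary is due to those authors (see their Sections 3.6, 3.7 and 7.2). We include proofs so that nothing here relies on their results.

### 7.1. The variety and the cluster variables

In [GLSBS22, Section 6], $Y_c$ is a coset $gU_+$, and blue steps use $\bar z_{n-i}(t)=z_{n-i}(t)^T$. Replace $gU_+$ by $U_-\dot w_\circ^{-1}g^{-1}$. We have $\dot w_\circ^{-1}\bar z_{n-i}(t)^{-1}\dot w_\circ=z_i(t)$, and $\dot w_\circ\ddot u$ is their lift of $w_\circ u$. So their conditions become those of Section 3.2.

Their grid minors $\Delta_{c,\pm l}$ become the leading principal minors of $h_c^\pm$. Thus $\tau_c=\Delta_{c-1,i_c}/\Delta_{c,i_c}$. By triangularity, their solid chamber minors $\Delta_{c-1,i_c}$ generate $\Lambda$.

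Fix $d\in J$, and let $v_c$ be the type of $\nu_c$ at a generic point of $\{x_d=0\}$. By Lemma 3.1(2), the $v_c$ obey the recursion for the $u_c$, except that step $d$ takes the maximum. This is their almost positive sequence, so $x_d$ cuts out their Deodhar hypersurface $V_d$. Hence $x_d$ is the element of $\Lambda$ with divisor $V_d$, which is their definition of the cluster variable.

### 7.2. The quiver

We recall the construction of [GLSBS22, Section 3]. The diagram of a permutation $w$ is the set of dots $(w(b),b)$. The *3D plabic graph* has $n$ strands, which follow the dots of $u_0,\dots,u_m$. A letter $i$ involves the dots in rows $i,i+1$, and a letter $-i$ involves those in columns $i,i+1$. At a solid letter, a bridge joins the two dots, say $P$ southwest of $P'$. A red bridge is black at $P$ and white at $P'$, and a blue bridge has the opposite colors.

For $c<d$ one draws a chain $\gamma_c$ of increasing curves in the diagram of $u_c$. The curves end at dots and avoid all other dots. The chain $\gamma_{d-1}$ is a single curve joining the dots of bridge $d$. As $c$ decreases, hollow steps carry the curves along with the dots. At a solid red step, a curve running weakly above $P$ and weakly below $P'$ is cut into a part ending at $P$ and a part starting at $P'$, either of which may be empty. The blue rule is the transpose.

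The endpoints trace out a *relative cycle* $C_d$, which runs forward in $c$ along lower endpoints and backward along upper ones. The index $d$ is declared frozen if $\gamma_0\neq\varnothing$. The exchange matrix consists of the intersection numbers $\langle C_c,C_d\rangle$ on the ribbon surface of the graph.

**Lemma 7.1.** *For $b\in I$, the exponent of $x_d$ in $\Delta_{c,b}$ is $1$ if $c<d$ and $\gamma_c$ meets the line at height $b+\frac12$. Otherwise it is $0$.*

*Proof.* We may assume $c<d$. For a matrix of type $w$, the lexicographically first nonzero minor in columns $[b]$ has rows $w[b]$. Up to sign, $\Delta_{c,b}$ is the minor of $g_c$ in rows $u_c[b]$ and columns $[b]$, and all earlier minors vanish identically. So $x_d$ divides it exactly when $v_c[b]\neq u_c[b]$. The minor has degree at most one in $t_d$, so the exponent is at most one.

Let $\delta_c(a,b)=|u_c[b]\cap[a]|-|v_c[b]\cap[a]|$. Call the open unit square with southwest corner $(a,b)$ the *cell* $(a,b)$. Let $S_c$ be the set of cells that $\gamma_c$ can be deformed to meet, staying increasing and avoiding dots. It suffices to show that $\delta_c$ is the indicator function of $S_c$. This is clear for $c=d-1$.

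Consider a further step. After transposing, we may assume its letter $i$ is red. Let $k<k'$ be the columns of the two dots involved.

If a curve meets height $b+\frac12$, then row $b$ of $S$ is an interval. It runs from the last column with a dot on or directly left of that curve at height $\le b$ to the first column with a dot on or directly right of it at height $>b$. For $b\neq i$, neither exchanging the two rows nor cutting changes these columns. So $S$, like $\delta$, changes only in row $i$. We claim that both obey the following rule:

> $(a,i)$ is present if and only if either $a\ge k$ and $(a,i-1)$ is present, or $a<k'$ and $(a,i+1)$ is present.

For $\delta$, this holds because passing from $w$ to $\min(w,ws_i)$ replaces $|w[i]\cap[a]|$ by $\min\big(|w[i-1]\cap[a]|+1,\ |w[i+1]\cap[a]|\big)$.

For $S$, the dots after the step are $(k,i)$ and $(k',i+1)$, and no curve runs weakly above the first and weakly below the second. So a curve through the cell $(a,i)$ passes strictly right of the first dot or strictly left of the second. In the former case $a\ge k$, and the curve can be straightened to run from the cell $(a,i-1)$ into the cell $(a,i)$. Conversely, any curve through $(a,i-1)$ with $a\ge k$ can be straightened in this way. The latter case is symmetric. ∎

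**Proposition 7.2.** *The seed $\Sigma_{u,\beta}$ is the 3D plabic graph seed of [GLSBS22].*

*Proof.* The variables agree by Section 7.1, and the frozen indices agree by Lemma 7.1 with $c=0$.

Orient the strands forward and the bridges from $P$ to $P'$. Label the strand in row $b$ at time $c$ by $(h_c^+)_{bb}=\Delta_{c,b}/\Delta_{c,b-1}$, and label bridge $c$ by $\tau_c$. By (4.1), the incoming and outgoing labels at each trivalent vertex have equal products. By Lemma 7.1, the multiplicity $C_d(e)$ of an edge $e$ is the exponent of $x_d$ in its label. This holds first on the strands, and then on the bridges by conservation of flow.

For mutable $d$, the number $\langle C_c,C_d\rangle$ is the sum over trivalent vertices of
$$\tfrac12\big(C_c(e)C_d(e')-C_c(e')C_d(e)\big).$$
Here $e,e'$ are consecutive edges directed away from the vertex, in counterclockwise order at black vertices and clockwise order at white ones, as seen in the (time, row) plane. Indeed, each maximal common path of the two cycles contributes $\pm\frac12$ at each of its ends. These contributions add when the cycles cross and cancel otherwise.

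So the intersection numbers are the coefficients of the form $\frac12\sum\{\text{label of }e,\ \text{label of }e'\}$, where reversing an edge inverts its label. Let $f$ and $f'$ label the strands leaving bridge $c$ at $P$ and $P'$, so that $f/f'=\kappa_c$. The two ends of this bridge contribute
$$\tfrac12\operatorname{sign}(i_c)\big(\{f,\tau_c\}+\{f',\tau_c^{-1}\}\big)=\tfrac12\operatorname{sign}(i_c)\{\kappa_c,\tau_c\}.$$
Summing over the bridges gives (4.2). ∎
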